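\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\kc}{\mathfrak{k}_{\C}}
\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}

\begin{document}

\title{Higher symplectic capacities of Cartan domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute all the Gutt--Hutchings capacities, the cube capacity and the Lagrangian capacity of every Cartan domain, the two exceptional ones included. More generally, we compute them for the domains of a Hermitian positive Jordan triple system defined by a convex condition on the squared eigenvalues. This extends the formula of Gutt and Hutchings for convex toric domains to nonabelian symmetry groups. We also find the value of every normalized capacity on every Cartan--Hartogs domain.
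\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In $\C^n$, with its standard symplectic form $\omega_0$, let
\begin{gather*}
B(a)=\{\pi|z|^2\le a\},\qquad Z(a)=\{\pi|z_1|^2\le a\},\\
P(a)=\{\pi|z_j|^2\le a,\ j=1,\dots,n\}
\end{gather*}
be the ball, the cylinder and the cube of size $a$. A symplectic capacity is \emph{normalized} if it equals $a$ on $B(a)$ and on $Z(a)$. The Gromov width and the Hofer--Zehnder capacity are examples.

Finer information is carried by the sequence $c_1(X)\le c_2(X)\le\cdots$ that Gutt and Hutchings \cite{GH} attach to a star-shaped domain $X$. It has the following properties.

({\bf monotonicity}) If $X$ embeds symplectically into the interior of $X'$, then $c_k(X)\le c_k(X')$.

({\bf conformality}) $c_k(tX)=t^2c_k(X)$ for $t>0$.

({\bf model values}) $c_k(B(a))=a\lceil k/n\rceil$ and $c_k(P(a))=ka$.

\noindent The first two properties extend $c_k$ continuously to all convex bodies. On convex bodies the $c_k$ are also the capacities of Ekeland and Hofer \cite{EH90}, by \cite{GR}.

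Two more invariants are related to the growth of this sequence. The \emph{cube capacity} $c_\square(X)$ is the supremum of the $a$ for which $P(a)$ embeds symplectically into $X$. The \emph{Lagrangian capacity} $c_L(X)$ of Cieliebak and Mohnke \cite{CM} is the supremum, over Lagrangian tori in $X$, of the least positive area of a disc with boundary on the torus.

Explicit computations of these invariants have relied mostly on an action of the torus $T^n$. Gutt and Hutchings found all the $c_k$, and $c_\square$, for convex and concave toric domains. The Lagrangian capacity of convex toric domains was found by Pereira \cite{Pe}, under a transversality assumption in higher dimension, and by Faisal and Li \cite{FL} in general.

An irreducible bounded symmetric domain of rank at least two, in its circled realization, is convex but is not invariant under such a torus. Its normalized capacities all equal $\pi$. This was shown by Lu, Ding and Qiao \cite{LDQ} for the classical domains and by Loi, Mossa and Zuddas \cite{LMZ} for all of them. As far as we know, the higher capacities and the cube and Lagrangian capacities of these domains had not been determined. We determine them here.

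\section{Statements of the main results}

A \emph{Cartan domain} $\Omega$ is the spectral unit ball of a simple Hermitian positive Jordan triple system (HPJTS). The Hermitian product is normalized so that minimal tripotents have length one. The \emph{genus} $\gamma$ of $\Omega$ is $p+q$, $2m-2$, $m+1$, $m$, $12$, $18$ for the types $I_{p,q}$, $II_m$, $III_m$, $IV_m$, $V$, $VI$ respectively.

\begin{theor}\label{cartan}
Let $\Omega$ be a Cartan domain of genus $\gamma$. Then, for all $k\ge1$,
\[
c_k(\Omega)=\pi\left\lceil\frac{k}{\gamma-1}\right\rceil,
\qquad
c_\square(\Omega)=c_L(\Omega)=\frac{\pi}{\gamma-1}.
\]
\end{theor}

This is a special case of the next two theorems. A simple HPJTS of rank $r$ and multiplicities $a,b$ has genus $2+a(r-1)+b$. Set
\begin{equation}\label{di}
d_i=1+b+a(r-i),\qquad i=1,\dots,r,
\end{equation}
so that $d_1=\gamma-1$.

A general HPJTS $V$ is a sum of simple ones, and the indices $1,\dots,r$ then split into one block for each summand. We define $d=(d_1,\dots,d_r)$ block by block. We write $\mathfrak S$ for the group of permutations preserving the blocks, and call a vector \emph{ordered} if it is nonincreasing in each block. Every $z\in V$ has an ordered vector of eigenvalues $\lambda_i(z)\ge0$. For matrices these are the singular values.

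A \emph{convex region} is a compact convex $\mathfrak S$-invariant set $\Delta\subset\R^r_{\ge0}$ with nonempty interior, such that $0\le x'\le x\in\Delta$ implies $x'\in\Delta$. Put
\[
X_\Delta=\{z\in V\ |\ (\lambda_1(z)^2,\dots,\lambda_r(z)^2)\in\Delta\},
\qquad
\|v\|_\Delta=\max_{x\in\Delta}\langle v,x\rangle .
\]

\begin{theor}\label{formula}
For every HPJTS, every convex region $\Delta$ and every $k\ge1$,
\begin{equation}\label{main}
c_k(X_\Delta)=\pi\min\{\|v\|_\Delta\ |\ v\in\N^r \text{ ordered},\ \langle d,v\rangle\ge k\},
\end{equation}
where $\N=\{0,1,2,\dots\}$.
\end{theor}

\begin{theor}\label{cube}
Let $\delta=\max\{t\ |\ td\in\Delta\}$. Then
\[
c_\square(X_\Delta)=c_L(X_\Delta)=\lim_{k\to\infty}\frac{c_k(X_\Delta)}{k}=\pi\delta .
\]
\end{theor}

When $V$ is a sum of copies of $\C$, all the $d_i$ equal $1$. The two theorems then reduce to the toric results of \cite{GH} and \cite{FL}.

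The lower bound in \eqref{main} comes from the mean index of the closed characteristics. The upper bound is the main point. In the toric case it follows by enclosing the domain in an ellipsoid. Here we use algebraic families of polynomial loops, obtained as orbit closures of a loop group, and prove a sharp inequality for them (Proposition \ref{key}). The upper bound for $c_L$ also uses a theorem of \cite{FL}, which enters nowhere else.

Our last result concerns the \emph{Cartan--Hartogs domains}
\[
M_{\Omega,\mu}=\Big\{(z,w)\in\Omega\times\C\ \Big|\ |w|^2<\prod_i(1-\lambda_i(z)^2)^\mu\Big\},\qquad \mu>0 .
\]
Mossa and Zedda \cite{MZ} showed that their normalized capacities equal $\pi$ when $\mu\le1$. We settle the remaining range.

\begin{theor}\label{hartogs}
If $\mu>1$, then every normalized capacity $c$ satisfies
\[
c(M_{\Omega,\mu},\omega_0)=\pi\big(1-(\mu-1)\mu^{-\mu/(\mu-1)}\big).
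\]
\end{theor}

Section \ref{tools} gives the two criteria by which we estimate $c_k$, and Section \ref{j} recalls what we need about HPJTS. Section \ref{constr} studies the closed characteristics, the families of loops and the embeddings of cubes. The theorems are proved in Section \ref{proofs}.

\section{Gutt--Hutchings capacities, mean index and Clarke duality}\label{tools}

We normalize the mean index $\hat\mu$ of a path of symplectic matrices so that the loop $e^{2\pi it}$, $0\le t\le 1$, in $\C$ has mean index $2$. The mean index is continuous, invariant under conjugation and homogeneous under iteration. It is additive under direct sums and under multiplication by a loop.

\begin{lem}\label{index}
Let $X=\{H\le1\}\subset\C^n$, where $H$ is homogeneous of degree two, and smooth and positive away from $0$. For every $k$, the equation $\dot z=i\nabla H(z)$ has a periodic orbit on $\partial X$, possibly multiply covered, with period $c_k(X)$ and with linearized flow of mean index at least $2k$.
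\end{lem}

\begin{proof}
Suppose first that the Reeb flow on $\partial X$ is nondegenerate. By \cite[Theorem 1.1]{GH}, $c_k(X)$ is the period of a Reeb orbit of Conley--Zehnder index $n-1+2k$. The contact planes have real dimension $2n-2$, so this index differs from the mean index by at most $n-1$ \cite{SZ}. The linearized flow in $\C^n$ is the sum of the one on the contact planes and the identity on the span of $z$ and $\dot z$. It therefore has the same mean index.

In general, approximate $H$ in $C^\infty$ by nondegenerate Hamiltonians and pass to a limit of the orbits.
\end{proof}

Now let $X$ be a convex body with $0$ in its interior, and let $h_X$ be its support function. For a $W^{1,2}$ loop $z:\R/\mathbb Z\to\C^n$ of mean zero, put
\[
\mathcal A(z)=\frac12\int_0^1\omega_0(z,\dot z)\,dt,\qquad
\Psi(z)=\frac14\int_0^1h_X(-i\dot z)^2\,dt .
\]
The circle acts on loops by translation in time. The Fadell--Rabinowitz index $\operatorname{ind}Y$ of an invariant set $Y$ is the supremum of the $k$ for which the $(k-1)$-th power of the Euler class is nonzero in $H^*_{S^1}(Y;\mathbb Q)$. Matijevi\'c \cite{Ma} identified the $c_k$ with the min-max values of \cite{EH87}:
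\begin{equation}\label{clarke}
c_k(X)=\inf\big\{L\ |\ \operatorname{ind}\{\mathcal A=1,\ \Psi<L\}\ge k\big\}.
\end{equation}
Both sides are continuous in $X$, so no smoothness is needed.

Let $\mathcal L_N$ be the space of polynomials $z(\eta)=\sum_{m=1}^Nz_m\eta^m$ with coefficients in $\C^n$. We view them as loops through $\eta=e^{2\pi it}$. Integrals over the unit circle are taken with total mass one.

\begin{lem}\label{family}
Assume that $e^{i\theta}X=X$ for all $\theta$. Let $\mathcal Z\subset\mathcal L_N$ be a closed algebraic set of dimension at least $k$, invariant under $z(\eta)\mapsto z(\tau\eta)$ for $\tau\in\C^*$. If
\[
\int_{|\zeta|=1}h_X(z'(\zeta))^2\le C\sum_m m|z_m|^2\qquad\text{for all } z\in\mathcal Z,
\]
then $c_k(X)\le\pi C$.
\end{lem}

\begin{proof}
We have $\mathcal A(z)=\pi\sum m|z_m|^2$ and $\Psi(z)=\pi^2\int h_X(z')^2$. Hence $\Psi\le\pi C$ on $Y=\mathcal Z\cap\{\mathcal A=1\}$.

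The circle acts on $Y$ with finite stabilizers. The quotient $Y/S^1=(\mathcal Z\setminus0)/\C^*$ is a subvariety of a weighted projective space, of dimension at least $k-1$. The Euler class is a nonzero rational multiple of an ample class, so $\operatorname{ind}Y\ge k$. Now apply \eqref{clarke}.
\end{proof}

\section{Hermitian positive Jordan triple systems}\label{j}

Our references for this section are \cite{Lo}, \cite{Ro} and \cite{FK}.

\medskip
\noindent{\bf Notation.}
The triple product $\{x,y,z\}=T(x,y)z$ is complex bilinear and symmetric in $x,z$, and antilinear in $y$. Tripotents satisfy $\{c,c,c\}=2c$. The Hermitian product $(\cdot|\cdot)$ satisfies $T(x,y)^*=T(y,x)$, and identifies $V$ with $(\C^n,\omega_0)$.

Let $K\subset U(V)$ be the identity component of the automorphism group. Its complexified Lie algebra $\kc$ is spanned by the operators $T(u,u')$ and contains the identity. Since
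\begin{equation}\label{pair}
(T(u,u')x|y)=(T(x,y)u|u'),
\end{equation}
the operator $T(x,y)$ and the linear form $A\mapsto(Ax|y)$ on $\kc$ determine each other.

\medskip
\noindent{\bf Spectral and Peirce decompositions.}
Fix a frame $e_1,\dots,e_r$ of orthogonal minimal tripotents. Every $z$ is $K$-conjugate to $\sum\lambda_i(z)e_i$, and the map $z\mapsto\lambda(z)$ is $1$-Lipschitz. We call $z$ \emph{regular} if its eigenvalues are positive and are distinct within each block.

The space $V$ is the orthogonal sum of the lines $V_{ii}=\C e_i$, of spaces $V_{ij}$ ($i<j$) and of spaces $V_{i0}$. Here $\dim V_{ij}=a$ if $i,j$ lie in the same block, $V_{ij}=0$ otherwise, and $\dim V_{i0}=b$. Thus
\begin{equation}\label{hook}
W_i=V_{ii}\oplus V_{i0}\oplus\bigoplus_{j>i}V_{ij}
\end{equation}
has dimension $d_i$, and $V=\bigoplus W_i$. For $\theta\in\R^r$, and with $\theta_0=0$, the operator
\[
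\xi_\theta=\tfrac12\sum_i\theta_iT(e_i,e_i)
\]
acts on $V_{ij}$ as multiplication by $(\theta_i+\theta_j)/2$.

Let $u\in V_{ij}$ with $j>i$ or $j=0$, and set $\lambda_0=0$. The Peirce rules give
\begin{equation}\label{peirce}
T(u,e_i)\sum_l\lambda_le_l=\lambda_iu,\qquad
T(e_i,u)\sum_l\lambda_le_l=\lambda_ju^* .
\end{equation}
For $j\ne0$, the map $u\mapsto u^*=\{e_i,u,e_j\}$ is an antiunitary involution of $V_{ij}$.

Consider a function or a subset of $\R^r$ that is invariant under $\mathfrak S$ and under sign changes. Through the eigenvalues it defines a $K$-invariant function or subset of $V$. This operation preserves the smoothness of functions \cite{Da} and the convexity of sets \cite{Le}. In particular $X_\Delta$ is a convex body.

\medskip
\noindent{\bf Minors.}
In the rest of this section $V$ is simple. For $0\le\rho\le r$, let $m_\rho(z)$ be the $\rho$-th elementary symmetric function of the $\lambda_i(z)^2$. Then $m_\rho=\sum_\alpha|p_\alpha|^2$, where the $p_\alpha$ form a basis of a $K_\C$-invariant space $\mathcal P_\rho$ of homogeneous polynomials of degree $\rho$. For matrices, $\mathcal P_\rho$ is the span of the $\rho\times\rho$ minors. Partial derivatives map $\mathcal P_\rho$ into $\mathcal P_{\rho-1}$. Note that $m_\rho$ is comparable to $(\lambda_1\cdots\lambda_\rho)^2$.

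For a tripotent $c$, the space $V_2(c)=\ker(T(c,c)-2)$ is a Jordan algebra with unit $c$. Its determinant $\det_c$ has differential $(\cdot|c)$ at $c$, and $|\det_c|$ is the product of the first $\rk c$ eigenvalues.

\begin{lem}\label{same}
Let $y=\sum_s\sigma_sc_s$, with $\sigma_1>\sigma_2>\dots>0$ and with the $c_s$ orthogonal tripotents. If $T(y',y')=T(y,y)$, then $y'=\sum_s\sigma_sc'_s$, where $c'_s$ is a maximal tripotent of $V_2(c_s)$. In particular $\lambda(y')=\lambda(y)$.
\end{lem}

\begin{proof}
We have $T(y,y)=\sum\sigma_s^2T(c_s,c_s)$. Its largest eigenvalue is $2\sigma_1^2$, with eigenspace $V_2(c_1)$. Hence the first term of the spectral decomposition of $y'$ is $\sigma_1c_1'$ with $V_2(c'_1)=V_2(c_1)$. This equality implies $T(c_1',c_1')=T(c_1,c_1)$ \cite[\S5]{Lo}. Subtract the first terms and continue by induction.
\end{proof}

\section{Closed characteristics, polynomial loops and some symplectic embeddings}\label{constr}

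\subsection{The mean index of the closed characteristics}
Let $F$ be a norm on $\R^r$, smooth away from $0$ and invariant under $\mathfrak S$ and sign changes. Put
\[
\Delta=\{x\ge0\ |\ F(x)\le1\},\qquad H(z)=F(\lambda_1(z)^2,\dots,\lambda_r(z)^2).
\]

\begin{prop}\label{orbits}
For every periodic orbit of $\dot z=i\nabla H$ on $\partial X_\Delta$ there is an ordered $v\in\N^r$ such that the period is $\pi\|v\|_\Delta$ and the mean index is $2\langle d,v\rangle$.
\end{prop}

\begin{proof}
We may assume that the orbit starts at $z=\sum\lambda_ie_i$, with $\lambda$ ordered. Put $x_i=\lambda_i^2$, $\theta=2\nabla F(x)$ and $\xi=\xi_\theta$. By the convexity and the symmetries of $F$, the vector $\theta$ is ordered and nonnegative, and $\theta_i=0$ whenever $x_i=0$.

The orbit is $z(t)=e^{it\xi}z$. If $\tau$ is its period, then $v=\tau\theta/2\pi$ is an ordered vector in $\N^r$. Since $v$ is an outer normal to $\Delta$ at $x$, Euler's identity gives
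\[
\tau=\tau F(x)=\pi\langle v,x\rangle=\pi\|v\|_\Delta .
\]

The function $H$ is $K$-invariant, so the linearized flow is $e^{it\xi}e^{tB}$ with $B=i(\nabla^2H(z)-\xi)$. We claim that, for any $z$ as above, periodic or not, and any $\tau>0$,
\begin{equation}\label{rot}
\hat\mu\big((e^{tB})_{0\le t\le\tau}\big)=\frac{\tau}{\pi}\sum_{(i,j)}\frac{\theta_i-\theta_j}{2}\dim V_{ij},
\end{equation}
where the sum runs over the pairs with $j>i$ or $j=0$. Both sides are continuous in $\lambda$, so we may assume that $z$ is regular.

On $\bigoplus\C e_i$ the flow of $H$ is $z_i\mapsto e^{it\theta_i(x)}z_i$, so $e^{tB}$ is unipotent there. For $u\in V_{ij}$, the operator $A_u=T(u,e_i)-T(e_i,u)$ lies in the Lie algebra of $K$. Hence $A_uz(t)$ solves the linearized equation, and
\[
e^{tB}A_uz=e^{-it\xi}A_ue^{it\xi}z=A_{u(t)}z,\qquad u(t)=e^{it(\theta_i-\theta_j)/2}u .
\]
By \eqref{peirce}, $A_uz=\lambda_iu-\lambda_ju^*$. As a function of $u$, this is a real linear automorphism of $V_{ij}$ that multiplies $\omega_0$ by $\lambda_i^2-\lambda_j^2>0$. So on $V_{ij}$ the flow $e^{tB}$ is symplectically conjugate to the rotation with angular velocity $(\theta_i-\theta_j)/2$. This proves \eqref{rot}.

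For a periodic orbit, $e^{it\xi}$ is a loop over twice the period. The mean index of the orbit is therefore the sum of \eqref{rot} and $\frac\tau\pi\tr\xi$. In this sum each $V_{ij}$ contributes $\frac\tau\pi\theta_i\dim V_{ij}$. By \eqref{hook} the total is $\frac{\tau}{\pi}\langle d,\theta\rangle=2\langle d,v\rangle$.
\end{proof}

\subsection{A family of polynomial loops}
In this subsection $V$ is simple. Fix an ordered $v\in\N^r$ and an integer $N\ge v_1$. For a Laurent series $f$, let $[f]_+$ be the part containing the strictly positive powers of $\eta$.

Let $\mathcal G$ be the group generated by the loops $\exp(A\eta^{-l})$, with $A\in\kc$ and $l\ge0$. It acts linearly on $\mathcal L_N$ by $g\cdot z=[gz]_+$. Define
\[
z_v=\Big[\sum_i\eta^{v_i}e_i\Big]_+,\qquad
\mathcal Z_v=\text{the Zariski closure of }\mathcal G\cdot z_v .
\]

\begin{lem}\label{Z}
The set $\mathcal Z_v$ is a $\mathcal G$-invariant cone with the following properties.
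\begin{enumerate}
\item It is invariant under $z(\eta)\mapsto z(\tau\eta)$, for $\tau\in\C^*$.
\item $\dim\mathcal Z_v\ge\langle d,v\rangle$.
\item If $z\in\mathcal Z_v$ and $f(\eta)=z(\eta)+O(1)$ as $\eta\to\infty$, then for every $\rho$
\[
\lambda_1(f(\eta))\cdots\lambda_\rho(f(\eta))=O(|\eta|^{v_1+\dots+v_\rho}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
It is a cone because the identity lies in $\kc$.

(1) The substitution normalizes $\mathcal G$ and sends $z_v$ to $\exp((\log\tau)\xi_v)z_v$.

(2) The tangent space to the orbit at $z_v$ contains the vectors $[\eta^{-l}T(u,e_i)z_v]_+$. By \eqref{peirce} and $T(e_i,e_i)e_i=2e_i$, it contains $\eta^mW_i$ for $1\le m\le v_i$. These spaces are independent, and their dimensions add up to $\langle d,v\rangle$.

(3) Consider the estimates for all $\rho$ together. They are unaffected by adding a bounded term, because the eigenvalues are Lipschitz and $v\ge0$. They are also unaffected by multiplication by $g\in\mathcal G$. Indeed, $g(\eta)$ converges in $K_\C$ as $\eta\to\infty$ and $\mathcal P_\rho$ is invariant, so $m_\rho(g(\eta)x)\le Cm_\rho(x)$ for large $\eta$.

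The estimates hold for $z_v$, hence on its orbit. For a polynomial $z$ they say that $\deg p(z(\eta))\le v_1+\dots+v_\rho$ for all $p\in\mathcal P_\rho$. This condition is Zariski closed.
\end{proof}

Write $\|z\|^2=\sum_m|z_m|^2$. The next inequality is the heart of the paper. Its proof shows that an extremal loop is built from inner functions, whose degrees can be counted.

\begin{prop}\label{key}
For $z\in\mathcal Z_v$, $y\in V$ and $|\zeta|=1$,
\[
|(z(\zeta)|y)|^2\le\Big(\sum_iv_i\lambda_i(y)^2\Big)\|z\|^2 .
\]
\end{prop}

\begin{proof}
By Lemma \ref{Z}(1) we may take $\zeta=1$. Let $M$ be the maximum of $|(z(1)|y)|^2/\|z\|^2$ on $\mathcal Z_v\setminus0$. We may assume that this set is nonempty and that $M>0$. After rescaling, a maximizer $z$ satisfies $(z(1)|y)=\|z\|^2=M$, and it maximizes $2\operatorname{Re}(z(1)|y)-\|z\|^2$ on $\mathcal Z_v$.

Differentiate along the action of $\exp(tA\eta^{-l})$, with $t\in\C$. This gives
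\[
\sum_{m\ge1}(Az_{m+l}|y-z_m)=0\qquad(A\in\kc,\ l\ge0),
\]
where $z_m=0$ for $m>N$. Set $\phi_0=0$ and $\phi_m=y-z_m$ for $m\ge1$. By \eqref{pair},
\begin{equation}\label{stat}
C_l:=\sum_{m\ge1}T(z_{m+l},\phi_m)=0\qquad(l\ge0).
\end{equation}

Consider the polynomial
\[
\Theta(\eta)=y+(1-\eta^{-1})z(\eta).
\]
It satisfies $\Theta(1)=y$ and $\Theta'(1)=z(1)$. Its coefficients are $\Theta_m=\phi_{m+1}-\phi_m$ for $m\ge0$, and these equal $z_m-z_{m+1}$ for $m\ge1$. For $l\ge1$, the $l$-th Fourier coefficient of $T(\Theta,\Theta)$ on the unit circle is therefore
\[
\sum_{m\ge0}T(z_{m+l}-z_{m+l+1},\phi_{m+1}-\phi_m)=C_{l-1}-2C_l+C_{l+1}.
\]
This vanishes by \eqref{stat}. The operator $T(\Theta,\Theta)$ is Hermitian, so its negative Fourier coefficients vanish too. Hence
\[
T(\Theta(\eta),\Theta(\eta))=T(y,y)\qquad(|\eta|=1).
\]

Write $y=\sum_s\sigma_sc_s$ as in Lemma \ref{same}. That lemma shows that $\Theta=\sum_s\sigma_s\Theta^s$, where $\Theta^s$ is a polynomial with values in $V_2(c_s)$. Moreover $\Theta^s(1)=c_s$, and on the unit circle $\Theta^s$ is a maximal tripotent of $V_2(c_s)$.

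The scalar polynomial $\det_{c_s}\Theta^s$ has modulus one on the circle and equals $1$ at $\eta=1$. So it is $\eta^{j_s}$ for some $j_s\in\N$. Differentiating at $1$ gives $((\Theta^s)'(1)|c_s)=j_s$. Thus
\begin{equation}\label{M}
M=(\Theta'(1)|y)=\sum_s\sigma_s^2j_s .
\end{equation}

Let $\rho_s=\rk(c_1+\dots+c_s)$. The subtriples $V_2(c_s)$ are mutually orthogonal, so the eigenvalues of the $\sigma_s\Theta^s(\eta)$ together are eigenvalues of $\Theta(\eta)$. Hence some $\rho_s$ of the eigenvalues of $\Theta(\eta)$ have product equal to a positive constant times $|\eta|^{j_1+\dots+j_s}$. On the other hand, $(1-\eta^{-1})^{-1}\Theta=z+O(1)$ as $\eta\to\infty$. Lemma \ref{Z}(3) then gives
\[
j_1+\dots+j_s\le v_1+\dots+v_{\rho_s}\qquad\text{for all }s .
\]
Summation by parts in \eqref{M} yields $M\le\sum_iv_i\lambda_i(y)^2$.
\end{proof}

\subsection{Embeddings of cubes}
We use a degeneration to a toric K\"ahler potential, in the manner of Witt Nystr\"om \cite{WN}. Suppose that linear coordinates $z_\beta$ and real weights $w_\beta$ are given, and put $z^S=\prod_{\beta\in S}z_\beta$. We say that a polynomial has \emph{initial term} $z^S$ if it equals $z^S$ plus monomials of strictly larger weight.

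\begin{lem}\label{minors}
Let $V$ be simple. There are linear coordinates, weights, and a partition of the coordinates into sets $S_t$, with the following properties.
\begin{enumerate}
\item For each $t$, some $p_t\in\mathcal P_{|S_t|}$ has initial term $z^{S_t}$.
\item For each $i\le r$, exactly $d_i$ of the sets have at least $i$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Types $I$, $II$, $V$, $VI$.} Take the coordinates dual to the root vectors $e_\beta$ of the positive noncompact roots. Since the root system is simply laced, we can choose the $e_\beta$ to be minimal tripotents. Let $S_t$ be the set of these roots of height $t$, and let $w_\beta=\operatorname{ht}(\beta)^2$.

The difference of two roots in $S_t$ is not a root, so the corresponding tripotents are orthogonal. On their span, $m_{|S_t|}=|z^{S_t}|^2$. Hence $z^{S_t}$ occurs in some element $p_t\in\mathcal P_{|S_t|}$, which we can take to be a weight vector for the maximal torus of $K$.

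Every monomial of $p_t$ has the same degree and the same total height as $z^{S_t}$. By strict convexity its weight is larger, unless all its variables have height $t$. In that case it equals $z^{S_t}$, because the roots in $S_t$ are linearly independent. This proves (1).

In type $I_{p,q}$ the $S_t$ are the diagonals of the matrix, and $p+q+1-2i$ of them have at least $i$ entries. In type $II_m$ they are the antidiagonals of the strict upper triangle, and the count is $2m+1-4i$. In types $V$ and $VI$ their sizes are, in order of height,
\[
1,1,1,2,2,2,2,2,1,1,1\qquad\text{and}\qquad 1,1,1,1,2,2,2,2,3,2,2,2,2,1,1,1,1 .
\]
The counts are $(11,5)$ and $(17,9,1)$. In each case they agree with \eqref{di}.

\emph{Type $III_m$.} Use the entries $z_{ij}$, $i\le j$, with weights $(i-j)^2$. For $0\le t<m$, let $S_t$ be the diagonal $j-i=t$. Let $p_t$ be the minor with rows $1,\dots,m-t$ and columns $1+t,\dots,m$. Strict convexity again gives (1), and the count is $m+1-i=d_i$.

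\emph{Type $IV_m$.} Choose coordinates in which $\mathcal P_2$ is spanned by $z_1z_2+z_3^2+\dots+z_m^2$. Give $z_1,z_2$ weight $1$ and the others weight $2$. Take the sets $\{1,2\},\{3\},\dots,\{m\}$. Here $d=(m-1,1)$.
\end{proof}

\begin{prop}\label{embed}
If $d\in\Delta$, then $P(a)$ embeds symplectically into $X_\Delta$ for every $a<\pi$.
\end{prop}

\begin{proof}
Apply Lemma \ref{minors} to each simple summand of $V$. Write $\omega_\varphi=\frac i2\partial\bar\partial\varphi$, and put
\[
\varphi=\sum_t\log(1+m_1+\dots+m_{|S_t|}),
\]
where the $m_\rho$ in each term are those of the summand to which $S_t$ belongs. This function is $K$-invariant and strictly plurisubharmonic. It tends to infinity, with logarithmic growth.

\emph{Step 1: $P(a)$ embeds into $(V,\omega_\varphi)$.} For $S\subset S_t$, differentiate $p_t$ in the variables of $S_t\setminus S$. This gives $p_{t,S}\in\mathcal P_{|S|}$ with initial term $z^S$, and $p_{t,\emptyset}=1$. For $s>0$ define
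\[
\psi_s=\sum_t\log\sum_{S\subset S_t}|s^{-w(S)}p_{t,S}|^2,\qquad w(S)=\sum_{\beta\in S}w_\beta .
\]
Then $\psi_s\le\varphi+C_s$ for a constant $C_s$.

After the substitution $z_\beta\mapsto s^{w_\beta}z_\beta$, the function $\psi_s$ converges in $C^\infty_{\rm loc}$, as $s\to0$, to $\sum_\beta\log(1+|z_\beta|^2)$. The K\"ahler manifold with this potential is symplectomorphic to the interior of $P(\pi)$.

Choose $\varepsilon>0$ with $a<(1-\varepsilon)\pi$. Then choose $s$ small, and finally $0<\varepsilon'<\varepsilon$ small. By Moser's argument, $P(a)$ embeds into $(V,\omega_\psi)$, where $\psi=(1-\varepsilon)\psi_s+\varepsilon'\varphi$.

For large $C$, a regularized maximum of $\psi$ and $\varphi-C$ is strictly plurisubharmonic and equals $\psi$ near the image of the cube. It equals $\varphi-C$ outside a compact set. A compactly supported Moser isotopy completes this step.

\emph{Step 2: every $K$-invariant ball $D\subset(V,\omega_\varphi)$ embeds into $X_\Delta$.} For large $C$, a regularized maximum $\hat\varphi$ of $\varphi$ and $|z|^2-C$ equals $\varphi$ near $D$. It equals $|z|^2-C$ outside a compact set. The equivariant Moser argument gives a $K$-equivariant symplectomorphism
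\[
\Phi:(V,\omega_{\hat\varphi})\to(V,\omega_0).
\]
It fixes $0$, the only fixed point of $K$, so it preserves the moment maps that vanish at $0$. By \eqref{pair} this means that
\[
T(\Phi(z),\Phi(z))=\tfrac12T(z,\nabla\varphi(z))\qquad(z\in D).
\]
At $z=\sum\lambda_ie_i$ the right-hand side is $\sum x_iT(e_i,e_i)$, where $x_i=\frac12\lambda_i\,\partial\varphi/\partial\lambda_i$. By Lemma \ref{same}, the $x_i$ are the squared eigenvalues of $\Phi(z)$.

The $t$-th term of $\varphi$ contributes to $x$ a convex combination of vectors with entries in $\{0,1\}$ and with at most $|S_t|$ ones. Hence, within a block, the sum of any $l$ entries of $x$ is at most
\[
\sum_t\min(l,|S_t|)=d_1+\dots+d_l .
\]
So $x\ge0$ is weakly majorized by $d$ in each block. It is therefore bounded above by a point of the convex hull of $\mathfrak Sd$, and so $x\in\Delta$. Thus $\Phi(D)\subset X_\Delta$.
\end{proof}

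\section{The proofs of Theorems \ref{cartan}, \ref{formula}, \ref{cube} and \ref{hartogs}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{formula}]
We begin with the lower bound. Both sides of \eqref{main} are monotone and homogeneous in $\Delta$. The convex body $\{x\in\R^r\ |\ (|x_1|,\dots,|x_r|)\in\Delta\}$ can be approximated by smooth convex bodies with the same symmetries. So we may assume that $\Delta$ is as in Proposition \ref{orbits}. That proposition and Lemma \ref{index} give an ordered $v\in\N^r$ with $c_k(X_\Delta)=\pi\|v\|_\Delta$ and $2\langle d,v\rangle\ge2k$.

For the upper bound, let $v\in\N^r$ be ordered, with $\langle d,v\rangle\ge k$. Let $\mathcal Z$ be the product of the sets $\mathcal Z_v$ of the simple summands. By Lemma \ref{Z}, $\dim\mathcal Z\ge k$. Apply Proposition \ref{key} in each summand and then use the Cauchy--Schwarz inequality. With $h=h_{X_\Delta}$, this gives
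\begin{equation}\label{point}
h(z(\zeta))^2\le\|v\|_\Delta\,\|z\|^2\qquad(z\in\mathcal Z,\ |\zeta|=1).
\end{equation}

For $z\in\mathcal Z$ and $|\zeta|=1$, put
\[
z^\zeta(\eta)=\eta\,\frac{z(\eta)-z(\zeta)}{\eta-\zeta}=\big[(1-\zeta\eta^{-1})^{-1}z\big]_+ .
\]
The scalar series $(1-\zeta\eta^{-1})^{-1}=\exp\sum_{l\ge1}\zeta^l\eta^{-l}/l$ acts on $\mathcal L_N$ as an element of $\mathcal G$. Hence $z^\zeta\in\mathcal Z$. Moreover $z^\zeta(\zeta)=\zeta z'(\zeta)$, and the $m$-th coefficient of $z^\zeta$ is $\sum_{l\ge0}\zeta^lz_{m+l}$. Applying \eqref{point} to $z^\zeta$ and integrating, we find
\[
\int_{|\zeta|=1}h(z'(\zeta))^2\le\|v\|_\Delta\int_{|\zeta|=1}\|z^\zeta\|^2=\|v\|_\Delta\sum_mm|z_m|^2 .
\]
The last equality is Douglas's formula for the Dirichlet integral. Lemma \ref{family} now gives $c_k(X_\Delta)\le\pi\|v\|_\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cube}]
Since $\delta d\in\Delta$, we have $\|v\|_\Delta\ge\delta\langle d,v\rangle$ for all $v$. So \eqref{main} gives $c_k\ge\pi\delta k$.

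Let $u\ge0$ be a nonzero outer normal to $\Delta$ at $\delta d$, so that $\|u\|_\Delta=\delta\langle d,u\rangle$. Ordering $u$ leaves $\|u\|_\Delta$ unchanged and does not decrease $\langle d,u\rangle$. So we may assume that $u$ is ordered. Taking $v_i=\lceil ku_i/\langle d,u\rangle\rceil$ in \eqref{main} gives $c_k\le\pi\delta k+O(1)$. Thus $c_k/k\to\pi\delta$.

If $P(a)$ embeds into $X_\Delta$, then $ka\le c_k$ for all $k$, and so $a\le\pi\delta$. Proposition \ref{embed}, applied to $\delta^{-1}\Delta$, shows that every $a<\pi\delta$ occurs. Hence $c_\square=\pi\delta$.

The cube $P(a)$ contains the Lagrangian torus $\{\pi|z_j|^2=a,\ j=1,\dots,n\}$, on which the areas of discs form the group $a\mathbb Z$. This remains true after embedding the cube into $X_\Delta$. Therefore $c_L\ge\pi\delta$. Finally, Faisal and Li \cite{FL} prove that $c_L(X)\le c_k(X)/k$ for every star-shaped domain $X$ and every $k$. This gives $c_L\le\pi\delta$.
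\end{proof}

\begin{proof}[Proof of Theorem \ref{cartan}]
The domain $\Omega$ is the interior of $X_\Delta$ for $\Delta=[0,1]^r$. In this case $\|v\|_\Delta=\sum v_i$, and the largest $d_i$ is $d_1=\gamma-1$. The minimum in \eqref{main} is therefore attained at $v=(\lceil k/d_1\rceil,0,\dots,0)$, and $\delta=1/d_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hartogs}]
Put
\[
\kappa=\min_{0\le x\le1}\big(x+(1-x)^\mu\big)=1-(\mu-1)\mu^{-\mu/(\mu-1)} .
\]
As in \cite{LMZ}, we compare the eigenvalues with the Euclidean norm and with the coordinate $z_1=(z|e_1)$ along a minimal tripotent. We have $\sum\lambda_i^2=|z|^2$ and $|z_1|\le\lambda_1$. Hence, on $\Omega$,
\[
1-|z|^2\le\prod_i(1-\lambda_i(z)^2)\le1-|z_1|^2 .
\]

If $|z|^2+|w|^2<\kappa$, then $|w|^2<(1-|z|^2)^\mu$. By the first inequality, $M_{\Omega,\mu}$ contains the interior of $B(\pi\kappa)$.

By the second inequality, $M_{\Omega,\mu}\subset Y\times\C^{n-1}$, where $n=\dim\Omega$ and
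\[
Y=\{(z_1,w)\ |\ |z_1|<1,\ |w|^2<(1-|z_1|^2)^\mu\}\subset\C^2 .
\]
The domain $Y$ can be approximated from outside by monotone toric domains, and the largest centered ball it contains has size $\pi\kappa$. Gutt, Hutchings and Ramos \cite{GHR} prove that the cylindrical capacity of a monotone toric domain in $\C^2$ equals the size of this ball. Thus $Y$, and with it $M_{\Omega,\mu}$, embeds into a cylinder of any size greater than $\pi\kappa$. Monotonicity and normalization give $c(M_{\Omega,\mu})=\pi\kappa$.
\end{proof}

\medskip
\noindent{\bf Final remarks on Schatten balls}

Let $X$ be the unit ball of the Schatten $s$-norm on complex $p\times q$ matrices, with $p\le q$ and $2\le s\le\infty$. Then $d_i=p+q+1-2i$. Let $s'$ be the exponent conjugate to $s/2$. Theorems \ref{formula} and \ref{cube} give
\[
c_k(X)=\pi\min\{\|v\|_{\ell^{s'}}\ |\ v\in\N^p \text{ ordered},\ \langle d,v\rangle\ge k\},
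\qquad
c_L(X)=\frac{\pi}{\|d\|_{\ell^{s/2}}}.
\]
For $1\le s<2$ and $p\ge2$ the ball is still convex, but the corresponding region $\Delta$ is not, and our results do not apply.

\end{document}
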